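\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Adj}{\textup{\texttt{adjacent}}}
\newcommand{\Deg}{\textup{\texttt{degree}}}
\newcommand{\Nbr}{\textup{\texttt{neighborhood}}}
\newcommand{\Dist}{\textup{\texttt{distance}}}
\newcommand{\SPath}{\textup{\texttt{spath}}}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}

\title{Distance Oracles for Interval Graphs with $o(n)$ Redundancy,\\
and the Price of Degree Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a distance oracle for interval graphs whose size is optimal up to $o(n)$ bits.
It occupies $n\lg n-n\lg(e\pi^2/6)+o(n)\approx n\lg n-2.16n$ bits and answers distance,
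adjacency, neighborhood and shortest-path queries in optimal time.
The oracle of He, Munro, Nekrich, Wild and Wu takes $n\lg n+(5+\varepsilon)n+o(n)$ bits
and also computes degrees; we support that full set of operations in
$n\lg n-n\lg(\pi^2/6)+o(n)\approx n\lg n-0.72n$ bits.
A linear gap between the two bounds is unavoidable: in the cell-probe model, constant-time
adjacency and degree queries together force $\Omega(n)$ bits of redundancy, however the
vertices are numbered. The proof also shows that evaluating a stored permutation with a
constant number of adaptive probes requires $\lg n!+\Omega(n)$ bits.
\end{abstract}

\section{Introduction}

A succinct data structure stores an object in nearly the fewest bits possible and still
answers queries quickly. Once the leading term of its size is right, the remaining measure of
quality is its \emph{redundancy}, the number of bits it uses beyond the information-theoretic
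minimum.

This paper is about the redundancy of data structures for \emph{interval graphs}, whose
vertices can be drawn as intervals on a line so that adjacency means intersection.
The standard queries are $\Adj(u,v)$, $\Deg(v)$ and $\Dist(u,v)$, together with $\Nbr(v)$,
which lists the neighbors of $v$, and $\SPath(u,v)$, which lists a shortest path.
By \emph{optimal time} we mean $O(1)$ for the first three and $O(1+\text{output size})$ for
the last two.

He, Munro, Nekrich, Wild and Wu~\cite{HMNWW}, building on Acan et al.~\cite{ACJS}, support
all five queries in optimal time with $n\lg n+(5+\varepsilon)n+o(n)$ bits for connected
graphs, and $n$ more bits in general. (A footnote of theirs explains how to save $n$ bits.)
Bukh and Jeffs~\cite{BJ} later found the exact target: the set $\I_n$ of unlabeled interval
graphs on $n$ vertices satisfies
\[
  \lg|\I_n| \;=\; n\lg n-n\lg(e\pi^2/6)+O(\log n),\qquad \lg(e\pi^2/6)=2.1607\ldots
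\]
Can the queries be answered in optimal time with $\lg|\I_n|+o(n)$ bits?
We show that the answer is yes without \Deg, and no with it.

\paragraph{Our Results on Data Structures.}
We represent every interval graph, connected or not, in
\begin{itemize}
\item $\lg|\I_n|+o(n)$ bits, with \Adj, \Dist, \Nbr\ and \SPath\ in optimal time
  (Theorem~\ref{thm:main}); or in
\item $\lg|\I_n|+n\lg e+o(n)=n\lg n-(0.718\ldots)n+o(n)$ bits, with all five queries in
  optimal time (Theorem~\ref{thm:degree}).
\end{itemize}
All bounds hold in the worst case. As in~\cite{ACJS,HMNWW}, the graph is unlabeled and the
data structure chooses how to number its vertices by $1,\dots,n$. Unlike there, our numbering
is not the order of left endpoints.

\paragraph{Our Results on Lower Bounds.}
For every constant $t$, answering \Adj\ and \Deg\ with $t$ cell probes requires redundancy
$\Omega(n/(t^2\log^{10}(2t)))$ (Theorem~\ref{thm:lower}).
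No assumption is made about the encoding or the vertex numbering.
Hence the least redundancy at which all five queries can take optimal time is $\Theta(n)$;
we do not determine the constant factor.
Our main tool is a lemma on permutations. It also shows that computing $\pi(i)$ with $t$
probes requires $\lg n!+\Omega(n/t^2)$ bits, for $t$ up to a small multiple of
$\log n/\log\log n$ (Corollary~\ref{cor:perm}).

\section{Related Work}

\paragraph{Representations of Interval Graphs.}
Acan et al.~\cite{ACJS} support all queries but \Dist\ in $n\lg n+O(n)$ bits, and He et
al.~\cite{HMNWW} add \Dist\ by means of level-order operations on succinct trees.
Later work treats bounded degree and chromatic number~\cite{HMW} and permutation
graphs~\cite{TWZ}. Distance labelings~\cite{GP,HW} need at least about $3\lg n$ bits per
label. We know of no earlier structure for all interval graphs with $o(n)$ redundancy and
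constant-time adjacency. Our query algorithms reuse two known ideas: reducing distances to the
subgraph of inclusion-maximal intervals (see~\cite{GP}), and listing neighbors by
range-maximum queries~\cite{ACJS}.

\paragraph{Enumeration.}
The asymptotic number of interval orders follows from work of Zagier~\cite{Zagier} and
Bousquet-M\'elou et al.~\cite{BCDK}; see \cite[Thm.~1]{BK}. Bukh and Jeffs~\cite{BJ}
transferred it to interval graphs. We use these results as black boxes.

\paragraph{Permutations.}
Munro et al.~\cite{MRRR} store a permutation with $o(n)$ redundancy and evaluate it in
$O(\log n/\log\log n)$ time. Golynski~\cite{Golynski} proved a trade-off for structures that
compute both $\pi$ and $\pi^{-1}$. For $\pi$ alone, redundancy bounds have been derived from
sampling lower bounds, by Viola~\cite{Viola} for nonadaptive probes and by Alekseev et
al.~\cite{AGMRS} for up to $(\log n)^{1/2-\varepsilon}$ adaptive probes.
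We are not aware of an earlier linear bound in the adaptive case.
Erasing a set of cells and fixing a set of cells are both familiar devices in such proofs;
see~\cite{Golynski,PV}.

\section{Notation and Preliminaries}

Let $[n]=\{1,\dots,n\}$ and $\lg=\log_2$. Upper bounds are for the word-RAM with words of
$\Theta(\log n)$ bits, and $n$ is assumed to be large. A \emph{realization} of an interval
graph assigns intervals $[\ell_v,r_v]$ with $2n$ distinct endpoints in $[2n]$ and
$\ell_1<\dots<\ell_n$. Vertices in different components have distance $\infty$.

\subsection{Building Blocks}

The structure of He et al.\ consists of the array of right endpoints, which is only accessed
by reading entries, and a linear number of further bits. We use it in that form.

\begin{lemma}[Linear index, {\cite[\S6.1--6.2]{HMNWW}}, \cite{ACJS}]\label{lem:index}
Given constant-time access to $r_1,\dots,r_n$, another $O(n)$ bits suffice to answer all five
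queries in optimal time. If no interval contains another, $O(n)$ bits suffice in total.
\end{lemma}

\begin{lemma}[Standard tools]\label{lem:tools}
The following structures have constant query time.
\begin{enumerate}
\item[(a)] \cite{Patrascu} A bit vector of length $\lambda=O(n\log n)$ with $\nu$ ones, with
  access, rank and select, in $\lg\binom\lambda\nu+O(n/\log^3n)$ bits.
\item[(b)] (From (a), by unary coding.) A nondecreasing sequence of $g$ integers between $0$
  and $U$, where $g,U=O(n\log n)$, with access and with counting of the entries below a given
  value, in $O(g\log(2+U/g)+n/\log^3n)$ bits.
\item[(c)] \cite{DPT} An array of $g$ values from $[\sigma]$, where $g,\sigma=O(n)$, in
  $g\lg\sigma+O(\log^2n)$ bits.
\item[(d)] \cite{FH} The position of a maximum in any range of an array of length $g$, in
  $O(g)$ bits.
\end{enumerate}
\end{lemma}

Write $\mu(Z)$ for the number of distinct rearrangements of a string $Z$. The next lemma is a
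routine variant of known compressed sequences~\cite{FMMN}.

\begin{lemma}[Small alphabets]\label{lem:string}
A string $Z$ of length $O(n)$ over $\sigma\le(\lg n)^{1/4}$ symbols, each with an integer
weight between $0$ and $\sigma$, can be stored in $\lg\mu(Z)+O(n/\log^{1/5}n)$ bits with
access, rank, select and prefix weights in $O(1)$ time.
\end{lemma}
\begin{proof}
Cut $Z$ into chunks of length $\lceil\sqrt{\lg n}\rceil$. Store each chunk as its vector of
symbol frequencies and its index among the strings with those frequencies. The product of
$\mu$ over the chunks is at most $\mu(Z)$. By Lemma~\ref{lem:tools}(b), keep running totals
over the chunks of the code lengths, the weights, and the occurrences of each symbol.
The overhead is $O(\sigma\log\log n)$ bits per chunk. A query reduces to one chunk, where it is
answered from a table of size $n^{o(1)}$.
\end{proof}

\subsection{Layouts}

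A \emph{layout} of size $n$ consists of a set $[m]$ of \emph{points} and a multiset of $n$
intervals $[s(v),e(v)]$ with $1\le s(v)\le e(v)\le m$ integers. A point has one \emph{defect}
if no interval starts there, and one if no interval ends there. Let $F(n,d)$ count the layouts
of size $n$ with at most $d$ defects, and put $F_n=F(n,0)$.

Every interval graph has a defect-free layout: cut a realization wherever a right endpoint is
directly followed by a left endpoint, and contract each piece to a point. Defect-free layouts
correspond bijectively to unlabeled interval orders~\cite{Fishburn}.

\begin{lemma}[Counting, \cite{Zagier,BCDK,BJ}]\label{lem:count}
$F_n=\Theta\bigl(n!\sqrt n\,(6/\pi^2)^n\bigr)$ and $F_{n-2}/n^2\le|\I_n|\le F_n$.
\end{lemma}

In particular $\lg|\I_n|=\lg F_n-O(\log n)$, and
\begin{equation}\label{eq:remove}
  \lg F_{n-x}=\lg F_n-x\lg n+O(x+1)\qquad(0\le x\le n/2).
\end{equation}
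Both our upper and our lower bounds use the fact that a few defects hardly change the count.

\begin{lemma}[Few defects]\label{lem:defects}
For $1\le d\le n$, we have $\lg F(n,d)\le\lg F_n+O(d\log(2n/d)+\log n)$.
\end{lemma}
\begin{proof}
Consider layouts with exactly $d_1$ points lacking an end and $d_2$ points lacking a start,
where $1\le d'=d_1+d_2\le d$. At the $i$th point from the left that lacks an end, let a new red
interval end; there are at least $i$ choices for its start. Symmetrically, add a blue interval
for each point that lacks a start. The result is a defect-free layout of size $n+d'$. Together
with the colors, it determines the original layout and all choices. So the number of original
layouts is at most
\[
  F_{n+d'}\binom{n+d'}{d'}\frac{2^{d'}}{d_1!\,d_2!}\;\le\;F_n\cdot\bigl(O(n/d')\bigr)^{2d'},
\]
using $F_{n+d'}=O(F_n(2n)^{d'})$ and $d_1!\,d_2!\ge d'!/2^{d'}$. Now sum over $d_1$ and $d_2$.
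\end{proof}

\section{Interval Slabbing}\label{sec:slabbing}

\paragraph{Where are the linear terms lost?}
In a defect-free layout, the map from intervals to their end points is onto. An array of end
points does not exploit this. We split the map into two parts: a partition of the intervals by
common end point, and the left-to-right order of the parts. If the parts are labeled in order
of first appearance, the partition can be stored with almost no waste. The order is a
permutation, and by Corollary~\ref{cor:perm} we cannot afford to evaluate it in constant time.
But we only need to \emph{compare} its values, which turns out to be cheaper.

Fix a power of four $K=\Theta(\sqrt{\log\log n})$, and let $B=\lceil\sqrt{\lg K}\rceil$.

\subsection{Comparing Without Evaluating}

The following lemma combines Spencer's scrambling permutations~\cite{Spencer} with one seed per
bucket, a device familiar from perfect hashing~\cite{HT}.

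\begin{lemma}[Comparisons]\label{lem:compare}
Let $g\le2n$ be a multiple of $B$. A permutation $\pi$ of $[g]$ can be stored in
$\lg g!+O(g\log B/B+n/\log^3n)$ bits so that computing the \emph{bucket}
$\lceil\pi(i)/B\rceil$ of $i$ and testing $\pi(i)<\pi(j)$ take $O(1)$ time.
\end{lemma}
\begin{proof}
Store the bucket of each element in $g\lg(g/B)+O(\log^2n)$ bits. It remains to compare elements
of the same bucket.

A random function from a universal family~\cite{CW} with range $[B^3]$ fails to be injective on
a given bucket with probability at most $1/B$. Fix a function $\varphi$ that fails on at most a
$1/B$ fraction of the buckets. Mark the at most $g/B$ elements of these buckets in a bit vector
and store their ranks within their buckets explicitly.

There is a list of $Q=\lceil4B\cdot B!\ln B\rceil$ linear orders of $[B^3]$ such that every
sequence of $B$ distinct values is increasing in one of them, because a random list fails with
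probability at most $B^{3B}e^{-Q/B!}<1$. We tabulate this list in $B^{O(B)}=O(\log n)$ bits.
Each remaining bucket stores, in $\lg B!+O(\log B)$ bits, the index of an order that sorts the
$\varphi$-values of its elements correctly. A comparison is now a table lookup. Finally,
$g\lg(g/B)+(g/B)\lg B!=g\lg(g/e)+O(g\log B/B)$, and $g\lg(g/e)\le\lg g!$.
\end{proof}

\subsection{Exceptional Vertices}\label{sec:exceptional}

Take a realization of the graph. Reorder every maximal run of consecutive left endpoints so that
the corresponding right endpoints increase; this does not change the graph. Cut $[2n]$ into $K$
\emph{slabs} whose lengths differ by at most one, and group them into $\sqrt K$
\emph{superslabs} of $\sqrt K$ consecutive slabs. A vertex $v$ is
\begin{itemize}
\item \emph{short} if $\ell_v$ and $r_v$ lie in the same superslab;
\item \emph{maximal} if no other interval contains its interval;
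\item \emph{repeating} if $v>1$ and $r_{v-1}$ and $r_v$ lie in the same slab.
\end{itemize}
It is \emph{cheap} if it has at least one of these properties.

\begin{lemma}[Many cheap vertices]\label{lem:cheap}
There is a constant $C$ such that, if at least $Cn/\lg K$ vertices are cheap, then
$\lg|\I_n|$ bits suffice to answer all five queries in optimal time.
\end{lemma}
\begin{proof}
Store the left endpoints in $O(n)$ bits, and the offset of each $r_v$ within its slab in
$\lg(n/K)+O(1)$ bits. The slab of $r_v$ is given by the first of the following rules that
applies. If $v$ is not cheap, store it in $\lg K$ bits. If $v$ is short, store it relative to the
superslab of $\ell_v$ in $\frac12\lg K$ bits. If $v$ is maximal, use
Lemma~\ref{lem:tools}(b); the right endpoints of maximal intervals increase. Otherwise $v$ is
repeating, and its slab is that of the last earlier vertex covered by one of the first three
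rules. One bit vector per rule gives constant-time access. With $h$ cheap vertices and the index
of Lemma~\ref{lem:index}, the total is at most $n\lg n-\frac12h\lg K+O(n)$ bits.
\end{proof}

From now on, assume that fewer than $Cn/\lg K$ vertices are cheap. Call a vertex \emph{thin} if
its degree is less than $n/K$. Let $X$ consist of the cheap vertices, the thin vertices and the
neighbors of thin vertices, and let $Y$ be the set of all others.

\begin{lemma}\label{lem:X}
$|X|=O(n/\log K)$.
\end{lemma}
\begin{proof}
Call a position in $[2n]$ low if it lies in at most $n/K+1$ intervals. All positions in a thin
interval are low, so each vertex of $X$ that is not cheap contains a low position. It is not
short, so it leaves the superslab of that position, and therefore contains the first or the last
low position of this superslab. There are at most $2\sqrt K(n/K+1)$ such intervals.
\end{proof}

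We now pass to a layout. Cut $[2n]$ wherever a right endpoint is directly followed by a left
endpoint. Make extra cuts after each slab and after each multiple of $K$. The pieces are the
points $1,\dots,m$; let $s(v)$ and $e(v)$ be the pieces containing $\ell_v$ and $r_v$. Within a
piece, left endpoints precede right endpoints, so $\ell_u<r_v$ if and only if $s(u)\le e(v)$.
The layout thus represents the same graph. A piece with a defect begins or ends at an extra cut,
so there are $O(n/K)$ defects.

Declare a point \emph{special} if it has a defect, if an interval of $X$ starts or ends there,
or if it is the first point of a slab. Then, in each maximal stretch of the remaining points,
make the last few (fewer than $B$) special as well, so that the length of the stretch becomes a
multiple of $B$. All other points are \emph{ordinary}. The number of special points is
\[
  z=O(Bn/\log K)=o(n).
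\]
We will use three properties of $Y$.
\begin{enumerate}
\item[(Y1)] Each interval of $Y$ ends in a later slab than it starts in.
\item[(Y2)] At each ordinary point, an interval of $Y$ starts and an interval of $Y$ ends.
\item[(Y3)] Intervals of $Y$ that start at the same point end in different slabs.
\end{enumerate}
The first two are immediate. For (Y3), suppose that $u<v$ start at the same point and end in the
same slab. Since their run is sorted, $r_u\le r_{v-1}<r_v$. So $v$ is repeating and lies in $X$.

\subsection{The Encoding}\label{sec:encoding}

We store a bit vector marking the special points, and the first point of each slab.
The vertices of $X$ receive the numbers $1,\dots,|X|$ in order of left endpoints. Their start
points are stored by Lemma~\ref{lem:tools}(b) and their end points in a plain array.
All this takes $|X|\lg n+o(n)$ bits. The rest of the section deals with $Y$.

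\paragraph{Labels and vertex numbers.}
The \emph{type} of a point is the set of slabs containing the ends of the intervals of $Y$ that
start at this point. The \emph{class} of $v\in Y$ is the triple $(q,p,\tau)$, where $q$ is the
slab of $e(v)$, $p$ is the slab of $s(v)$, and $\tau$ is the type of $s(v)$. There are at most
$K^22^K$ classes.

The $m_p$ points of slab $p$ will get distinct \emph{labels} in $[m_p]$. The vertices of $Y$ are
numbered $|X|+1,\dots,n$, lexicographically by class, and within a class by the label of the
start point. By (Y3) there are no ties.

Labels are assigned slab by slab, from left to right. The $z_q\ge1$ special points of slab $q$
get the labels $1,\dots,z_q$ from left to right. By (Y1), the order of the vertices of $Y$ that
end in slab $q$ is already determined. We scan them in this order, and whenever an end point has
no label yet, we give it the next unused one. By (Y2), every point gets a label.

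\paragraph{Start points.}
Let $Z_p$ list the types of the points of slab $p$ in label order. We store it by
Lemma~\ref{lem:string}. The $j$th vertex of class $(q,p,\tau)$ starts at the point of slab $p$
whose label is the position of the $j$th $\tau$ in $Z_p$.

\paragraph{End points.}
Consider the labels of the end points met in the scan of slab $q$. Call an entry of this sequence
\emph{new} if its label was assigned at that step. Let $c_i\ge1$ be the number of labels of the
slab in use just before step $i$. Cut the sequence into $O(\log^2n)$ \emph{groups}, the maximal
ranges on which $\lfloor\lg n\cdot\lg c_i\rfloor$ is constant.

Suppose that a group has $\lambda$ entries, of which $\nu$ are new, and let $c^-$ and $c^+$ be
its first and last value of $c_i$. We store $c^-$, a bit vector marking the new entries, and the
other entries as an array over $[c^+]$. The $j$th new entry equals $c^-+j$. Since
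$\lg c^+\le\lg c^-+1/\lg n$, the group takes
\[
  \lg\tbinom\lambda\nu+(\lambda-\nu)\lg c^-+O(\lambda/\log n+n/\log^3n)
\]
bits. The boundaries of classes and groups are stored by Lemma~\ref{lem:tools}(b). Pointers to
all substructures take polylogarithmic space.

\paragraph{The order of points.}
Slab $p$ has $g_p=m_p-z_p$ ordinary points. Let $\pi_p(i)$ be the left-to-right rank, among
these, of the point with label $z_p+i$. We store $\pi_p$ by Lemma~\ref{lem:compare}.
By the choice of special points, each bucket consists of $B$ consecutive points of the layout.
Define the \emph{rounded position} $\hat x$ of a point $x$ to be $x$ if $x$ is special, and the
first point of its bucket otherwise.

\begin{lemma}[Interval slabbing]\label{lem:slabbing}
The encoding takes $\lg|\I_n|+o(n)$ bits. In $O(1)$ time, one can compute the slab and the
rounded position of the start or end point of a given vertex, and compare any two such points.
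\end{lemma}
\begin{proof}
For $X$ we store exact positions. For $Y$ we obtain the slab and the label as described. A select
query on the bit vector of special points converts the label of a special point, or the bucket of
an ordinary point, into a rounded position. Points with different rounded positions compare as
these positions do. Distinct points with the same rounded position share a bucket and are
compared by Lemma~\ref{lem:compare}.

Summing over the $K$ slabs and the $O(K\log^2n)$ groups, the space for $Y$ is $\lg W+o(n)$, where
\[
  W=\prod_{p}\mu(Z_p)\,g_p!\;\cdot\prod_{\text{groups}}\binom\lambda\nu(c^-)^{\lambda-\nu}.
\]
We claim that $W\le F(|Y|,2z)$. Keep the points, the slabs, the set of special points and the
parameters $\lambda,\nu,c^-$ of all groups fixed. Choose any rearrangement of each $Z_p$ and any
permutations $\pi_p$. In each group, choose any $\nu$ entries to be new, and any values in
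$[c^-]$ for the others. There are $W$ such choices.

The class sizes do not depend on the choice, so the decoding rules turn each choice into a layout
of size $|Y|$. It satisfies (Y1) and (Y3), and its points have the chosen types. Every ordinary
label occurs as a new entry, so at most $z$ points lack an end. The number of points of empty type
is unchanged, so by (Y2) at most $z$ points lack a start.

Now run the labeling procedure on this layout. An entry that is not new is either a special label
or has occurred in an earlier group, and the new entries run through the ordinary labels in
increasing order. By induction over the slabs, the procedure therefore reproduces the chosen
labels and vertex numbers, and with them the whole choice. So different choices give different
layouts, which proves the claim.

By Lemma~\ref{lem:defects} and~\eqref{eq:remove}, the total space is at most
\[
  \lg F(n-|X|,2z)+|X|\lg n+o(n)\;\le\;\lg F_n+o(n).\qedhere
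\]
\end{proof}

\section{Operations on Slabbed Intervals}

Lemma~\ref{lem:slabbing} gives \Adj\ at once: distinct vertices $u,v$ are adjacent if and only if
$s(u)\le e(v)$ and $s(v)\le e(u)$. For the other queries, observe that a special point compares
with any point $x$ exactly as it compares with $\hat x$. We can thus locate $s(v)$ and $e(v)$ in
constant time in any sorted sequence of special points stored by Lemma~\ref{lem:tools}(b).

\subsection{Distances and Shortest Paths}

Let $w_1,\dots,w_h$ be the maximal vertices from left to right, and let $H$ be the graph they
induce. They lie in $X$, where we mark them in a bit vector. We store the nondecreasing sequences
$s(w_x)$ and $e(w_x)$, and we store $H$ by Lemma~\ref{lem:index}. This takes $o(n)$ bits.

Equal and adjacent pairs are trivial, so let $e(u)<s(v)$. In constant time we find
\[
  i=\max\{x:s(w_x)\le e(u)\},\qquad j=\min\{x:e(w_x)\ge s(v)\}.
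\]

\begin{lemma}\label{lem:distance}
If $i\ge j$, then $u,w_i,v$ is a shortest path. Otherwise
$\Dist(u,v)=2+\Dist_H(w_i,w_j)$, and if this is finite, a shortest path from $w_i$ to $w_j$ in $H$
extends to a shortest path from $u$ to $v$.
\end{lemma}
\begin{proof}
A maximal interval containing $u$ has index at most $i$. Hence $e(w_i)\ge e(u)$, and $w_i$
contains $e(u)$. Symmetrically, $w_j$ contains $s(v)$. If $i\ge j$, then $w_i$ contains both
points. If $i<j$, we obtain the claimed upper bound on the distance.

For the lower bound, take a path of length $d$ from $u$ to $v$ and replace each inner vertex by a
maximal interval containing it. Consecutive intervals still intersect, the first index is at most
$i$, and the last is at least $j$. Raise all indices below $i$ to $i$, and lower all indices above
$j$ to $j$. Consecutive intervals still intersect, because if $w_x$ and $w_y$ intersect, then so do
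any two intervals with indices between $x$ and $y$. Thus $\Dist_H(w_i,w_j)\le d-2$.
\end{proof}

\subsection{Neighborhoods}

We mark the thin vertices within $X$ and build a range-maximum structure on the end points of $X$,
in $o(n)$ bits. The vertices $u\in X$ with $s(u)\le e(v)$ form a prefix of $X$, found in constant
time. In this range, take a vertex $u$ with largest end point. If $e(u)<s(v)$, stop; otherwise
report $u$ (unless $u=v$) and recurse on both sides of it. This lists the neighbors in $X$ in
optimal time. If $v$ is thin, it has no others.

If $v$ is not thin, we also test every vertex in each class $(q,p,\tau)$ for which $p$ is at most
the slab of $e(v)$ and $q$ is at least the slab of $s(v)$. This finds all neighbors in $Y$. A
tested vertex that does not intersect $v$ has an endpoint in one of these two slabs. The wasted
work, including the loop over classes, is thus $O(n/K+K^22^K)=O(\Deg(v))$.

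Together with Lemmas~\ref{lem:cheap} and~\ref{lem:slabbing}, this proves our main result.

\begin{theorem}[Distance oracles with $o(n)$ redundancy]\label{thm:main}
Every interval graph on $n$ vertices can be stored in
\[
  \lg|\I_n|+o(n)\;=\;n\lg n-n\lg(e\pi^2/6)+o(n)
\]
bits so that \Adj\ and \Dist\ take $O(1)$ time, $\Nbr(v)$ takes $O(\Deg(v)+1)$ time, and
$\SPath(u,v)$ takes $O(\Dist(u,v)+1)$ time.
\end{theorem}

\subsection{Degrees}

Degrees can be computed from exact positions by
\begin{equation}\label{eq:degree}
  \Deg(v)=L(v)-R(v)-1,\qquad
  L(v)=|\{u:s(u)\le e(v)\}|,\quad R(v)=|\{u:e(u)<s(v)\}|.
\end{equation}
To obtain exact positions, we modify Section~\ref{sec:encoding}. The label of a point is now simply
its rank in its slab, so the permutations $\pi_p$ disappear. Vertex numbers and start points are
handled as before.

Let $b(x)\le K$ be the number of intervals of $Y$ ending at point $x$, and let $m_{q,b}$ be the
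number of points $x$ in slab $q$ with $b(x)=b$. For each slab $q$ we store
\begin{itemize}
\item the string $P_q$ of the values $b(x)$, from left to right;
\item the string $Q_q$ of the values $b(e(v))$ for the vertices $v\in Y$ ending in slab $q$, in order;
\item for each $b\ge1$, an array that lists, for the $b\,m_{q,b}$ such vertices with $b(e(v))=b$,
  the rank of $e(v)$ among the $m_{q,b}$ points with this value.
\end{itemize}
We find $e(v)$ by access and rank on $Q_q$, one array lookup, and select on $P_q$. The
contributions of $Y$ to $L(v)$ and $R(v)$ come from prefix weights of the strings $Z_p$ (where
$\tau$ has weight $|\tau|$) and $P_q$, plus a stored total per slab. The contributions of $X$ come
from its sorted start points and sorted end points, which take $o(n)$ bits. The other queries work
as before.

The space for $Y$ is now $\lg W'+o(n)$, where
\[
  W'=\prod_q\Bigl(\mu(Z_q)\,\mu(P_q)\,\mu(Q_q)\prod_{b\ge1}m_{q,b}^{\,b\,m_{q,b}}\Bigr).
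\]
Rearrange all strings arbitrarily, and fill the arrays in any way such that each possible value
occurs exactly $b$ times in the array for $(q,b)$. Each such choice decodes to a layout with at most
$2z$ defects, from which the strings and arrays can be read back. With $g=m_{q,b}$, the number of
ways to fill one array is $(bg)!/b!^{\,g}\ge g^{bg}e^{-bg}$. Hence $W'\le e^{|Y|}F(|Y|,2z)$.
Concluding as in Lemma~\ref{lem:slabbing}, we obtain:

\begin{theorem}[All five queries]\label{thm:degree}
Every interval graph on $n$ vertices can be stored in
$\lg|\I_n|+n\lg e+o(n)=n\lg n-n\lg(\pi^2/6)+o(n)$ bits with the query times of
Theorem~\ref{thm:main} and with \Deg\ in $O(1)$ time.
\end{theorem}

\section{Lower Bounds for Permutations and Degrees}

We now show that \Deg\ cannot be added to Theorem~\ref{thm:main}. We use the cell-probe model. The
memory has $N$ cells of $w=\Theta(\log n)$ bits, and each query is answered by a deterministic
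algorithm that adaptively reads at most $t$ cells. The algorithms may depend arbitrarily on $n$. For
each graph in $\I_n$ there must be \emph{some} numbering of its vertices by $[n]$ and \emph{some}
memory state under which all queries are answered correctly. Constants in this section may depend on
those in $w=\Theta(\log n)$.

\subsection{Permutations with Short Certificates}

Let $A$ be a nonempty set of memory states, and associate with each $M\in A$ a permutation $\pi_M$
of $[m]$. We call the arguments of $\pi_M$ \emph{items}. A \emph{certificate} for item $i$ in $M$ is
a set of cells such that every $M'\in A$ agreeing with $M$ on these cells has $\pi_{M'}(i)=\pi_M(i)$.

\begin{lemma}[Short certificates waste space]\label{lem:core}
For every $\kappa\ge1$ there is $c>0$ such that the following holds for large $m$. Suppose that $N/m$
and $w/\lg m$ lie between $1/\kappa$ and $\kappa$, that $1\le T\le c\lg m/\lg\lg m$, and that
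\begin{enumerate}
\item[(i)] each permutation equals $\pi_M$ for at most $2^{cm\lg m/T^2}$ states $M\in A$;
\item[(ii)] in each $M\in A$, all but at most $cm/T^2$ items have a certificate of at most $T$ cells.
\end{enumerate}
Then $\lg|A|\le Nw-cm/T^2$.
\end{lemma}

The idea is to modify one state in two ways, on disjoint random sets of cells. If $A$ is dense, the
two results say little about which modified cell belongs to which set. But an item can only move to
a value that another item has vacated, and this ties many cells to the same set.

\begin{proof}
Let $\eta>0$ be small enough in terms of $\kappa$, and put $c=\eta^2$, $\delta=\eta/T^2$,
$d=2\delta N$ and $\rho=Nw-\lg|A|$. Hidden constants depend only on $\kappa$.

Independently give each cell color 1 with probability $\delta$, color 2 with probability $\delta$,
and no color otherwise. Let $\chi$ be the coloring, $D_1$ and $D_2$ the color classes, and
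$D=D_1\cup D_2$, so that $\E|D|=d$. Choose $M_0\in A$ uniformly and independently of $\chi$. For
$b=1,2$, independently choose $M_b$ uniformly among the states of $A$ that agree with $M_0$ outside
$D_b$. Given $\chi$, the pair $(M_0,M_b)$ is exchangeable. So each of $M_0,M_1,M_2$, on its own, is
uniform on $A$ and independent of $\chi$. Write $\pi_b=\pi_{M_b}$.

\medskip\noindent\emph{Step 1: two entropy bounds.}
The cells outside $D_b$ hold $(N-|D_b|)w$ bits, so
\[
  H(M_0\mid M_b,\chi)=H(M_b\mid M_0,\chi)\ge\lg|A|-(1-\delta)Nw=\delta Nw-\rho .
\]
Since $M_1$, $M_2$ and $\chi$ determine $M_0$, the chain rule gives
\begin{equation}\label{eq:H1}
  dw\;\ge\;H(M_2\mid M_1,D)\;\ge\;H(M_2\mid M_1,\chi)\;=\;H(M_0,M_2\mid M_1,\chi)\;\ge\;dw-2\rho .
\end{equation}
The first inequality holds because $M_1$ and $M_2$ agree outside $D$. Thus
$I(\chi;M_2\mid M_1,D)\le2\rho$. As $H(\chi\mid M_1,D)=d$, we get
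\begin{equation}\label{eq:H2}
  H(\chi\mid M_1,M_2,D)\ge d-2\rho .
\end{equation}

\noindent\emph{Step 2: few items are dirty.}
Fix a smallest certificate for each item in each state, and let $C_b(i)$ be that of $i$ in $M_b$.
Call $i$ \emph{dirty} if
\begin{enumerate}
\item[(a)] one of $C_0(i),C_1(i),C_2(i)$ has more than $T$ cells or more than one cell of $D$; or
\item[(b)] $C_0(i)$ meets $D_1$ and $C_2(i)$ meets $D_2$, or the same holds with 1 and 2 exchanged.
\end{enumerate}
Otherwise $i$ is \emph{clean}. By (ii) and independence, the expected number of items satisfying (a)
is $O(cm/T^2+T^2\delta^2m)$. For (b) it remains to consider certificates of at most $T$ cells. The
probability that $C_2(i)$ is such a certificate and meets $D_2$ is at most $T\delta$. The law of
$(M_0,M_2)$ given $\chi$ depends only on $D_2$. So, given $D_2,M_0,M_2$, each cell lies in $D_1$ with
probability at most $2\delta$. Hence (b) adds $O(T^2\delta^2m)$ items in expectation. In total, the
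expected number of dirty items is $O(\eta d)$.

\medskip\noindent\emph{Step 3: a nearly monochromatic graph.}
Call $i$ \emph{moved} if $\pi_1(i)\ne\pi_2(i)$. Call it \emph{simple} if each of $C_1(i)$ and $C_2(i)$
has at most $T$ cells and at most one cell of $D$; clean items are simple. For a simple moved item and
$b=1,2$, the set $C_b(i)\cap D$ consists of exactly one cell $j_b(i)$. Put
$i^+=\pi_1^{-1}(\pi_2(i))$. If $i$ is moved, then $i^+\ne i$ and $i^+$ is moved.

Define a graph on $D$ as follows, discarding loops. For each simple moved $i$, join $j_1(i)$ to
$j_2(i)$; if $i^+$ is simple too, also join $j_1(i)$ to $j_1(i^+)$. This graph depends only on $M_1$,
$M_2$ and $D$. Let $U$ be the set of its non-isolated cells.

Let $i$ be clean and moved. Then $C_0(i)$ contains exactly one cell of $D$, whose color we call the
color of $i$. If it is 1, then $\pi_2(i)=\pi_0(i)\ne\pi_1(i)$. Hence $C_1(i)$ meets $D_1$, and by (b),
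$C_2(i)$ misses $D_2$. So $j_1(i)$ and $j_2(i)$ both have color 1. Color 2 is symmetric.

Suppose that $i^+$ is clean as well, and let $y=\pi_2(i)=\pi_1(i^+)$. If $i$ has color 1 and $i^+$ has
color 2, then $\pi_0(i)=y=\pi_0(i^+)$, which is impossible. If $i$ has color 2 and $i^+$ has color 1,
then the item $\pi_0^{-1}(y)$ is neither $i$ nor $i^+$. Its value then differs from $y$ under both
$\pi_1$ and $\pi_2$, so its certificate in $M_0$ meets both $D_1$ and $D_2$, and it is dirty.

Thus an edge created for $i$ joins different colors only if $i$, $i^+$ or $\pi_0^{-1}(\pi_2(i))$ is
dirty. The expected number of such edges is $O(\eta d)$.

Fix a rooted spanning forest of the graph. It has at most $|D|-|U|/2$ trees. The coloring is
determined by the colors of the roots and the set of cells colored differently from their parents.
This is a subset of $D$ of expected size $O(\eta d)$. By subadditivity and concavity, its conditional
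entropy is at most $d\cdot H_2(O(\eta))\le d/10$, where $H_2$ is the binary entropy function.
Comparing with~\eqref{eq:H2} gives
\begin{equation}\label{eq:Usmall}
  \E|U|\le4\rho+d/5 .
\end{equation}

\noindent\emph{Step 4: many cells are not isolated.}
For a cell $j$, let $S_j$ be the set of items $i$ with $|C_1(i)|\le T$ and $j\in C_1(i)$. Call $j$
\emph{heavy} if $|S_j|>10Tm/N$. At most $N/10$ cells are heavy, and they depend only on $M_1$, so $D$
contains at most $d/10$ of them in expectation. To a decoder who knows $M_1$ and $D$, we describe
$\pi_2$ by sending:
\begin{enumerate}
\item the set $U$, and the contents in $M_2$ of $U$ and of the heavy cells of $D$;
\item the list of pairs $(i,\pi_2(i))$ for which $i$ or $i^+$ is not simple, preceded by its length;
\item for each unlisted item $i$ such that $C_1(i)$ meets $D$, one bit telling whether $i$ is moved;
\item for each unlisted moved item $i$ such that $j=j_1(i)$ is neither heavy nor in $U$, the index of
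  $i^+$ in $S_j$.
\end{enumerate}
Part 4 makes sense because $j$ is isolated, so that $j_1(i^+)=j$. Parts 2--4 give $\pi_2(i)$ for all
items except the unlisted moved ones for which $j_1(i)$ is heavy or in $U$. For such an item, $j_2(i)$
equals $j_1(i)$ or lies in $U$, so the decoder knows $M_2$ on all of $C_2(i)$. It can take any state of
$A$ that agrees with $M_2$ on all known cells, and read off the correct value there.

Part 1 has expected length at most $d+w\,\E|U|+dw/10$. Part 2 takes $O(\eta dw)$ bits in expectation,
and parts 3 and 4 take $O(dT\log(2T))=O(\eta dw)$. By (i), another $O(\eta dw)$ bits determine $M_2$
from $\pi_2$. So~\eqref{eq:H1} gives $dw-2\rho\le w\,\E|U|+dw/5$, and hence $\E|U|\ge4d/5-2\rho$.
With~\eqref{eq:Usmall}, we conclude that $\rho\ge d/10\ge cm/T^2$.
\end{proof}

The cells read by a query form a certificate. Taking one memory state per permutation, and noting
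that $N=\Theta(n)$ unless the redundancy already exceeds $n$, we obtain:

\begin{corollary}[Permutations]\label{cor:perm}
There is $c>0$ such that, for $1\le t\le c\lg n/\lg\lg n$, storing a permutation of $[n]$ so that each
$\pi(i)$ can be computed with $t$ adaptive probes requires $\lg n!+\Omega(n/t^2)$ bits.
\end{corollary}

\subsection{Typical Layouts}

No graph query returns the position of an endpoint, so we must build certificates from several
queries. Adjacency queries relate nearby endpoints, and by~\eqref{eq:degree} a degree query relates
the two ends of one interval. We first show that, in a typical layout, these two moves reach
exponentially many vertices.

Consider a defect-free layout with numbered vertices. Let $\alpha(v)$ be the rank of $v$ in the
lexicographic order by $(s(v),e(v),v)$, and $\beta(v)$ its rank by $(e(v),s(v),v)$. The layout is
determined by $\alpha$, $\beta$ and $2n$ bits that tell where $s$ and $e$ increase in these orders. Let
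$\Gamma$ be the multigraph formed by the two paths that visit all vertices in $\alpha$-order and in
$\beta$-order. Its degrees are at most 4. Up to renaming vertices, these objects do not depend on the
numbering.

Fix a constant $k$ and put $a=k^2$. A point is \emph{crowded} if more than $a$ intervals start there or
more than $a$ end there. A vertex $v$ is \emph{calm} if the points $s(v)$, $s(v)\pm1$, $e(v)$ and
$e(v)\pm1$ all exist and are not crowded. From a calm vertex $v$ there are two \emph{forward steps}: to
the first vertex in $\alpha$-order that starts at $s(v)+1$, and to the first vertex in $\beta$-order that
ends at $e(v)+1$. The two \emph{backward steps} lead to the last vertices in these orders that start at
$s(v)-1$ and end at $e(v)-1$, respectively.

Call $v$ \emph{branching} if the $2^k$ sequences of $k$ forward steps from $v$ visit only calm vertices
(including $v$) and end at distinct vertices, and the same holds for backward steps. Call $v$
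\emph{narrow} if $e(v)-s(v)<\lceil\sqrt n\rceil$.

\begin{lemma}[Typical layouts]\label{lem:typical}
Let $k$ be a sufficiently large constant. All but $F_n/n^{\omega(1)}$ defect-free layouts of size $n$
have at most $n/\lg^2n$ narrow vertices and at most $2^{-k}n$ vertices that are not branching.
\end{lemma}
\begin{proof}
\emph{Narrow vertices.} Let $h=\lceil n/\lg^2n\rceil$. Deleting $h$ narrow intervals creates at most $2h$
defects. By Lemma~\ref{lem:defects} and~\eqref{eq:remove}, the number of layouts with at least $h$ narrow
intervals is therefore at most
\[
  F(n-h,2h)\binom{n+h}{h}\lceil\sqrt n\rceil^h\le F_n\,2^{-\frac12h\lg n+O(h\log\log n)} .
\]

\emph{Short cycles.} Suppose that $\Gamma$ has $h'=\lceil n/\sqrt{\lg n}\rceil$ vertex-disjoint cycles of
length at most $2ak$, where parallel edges count as cycles. Identify vertices with their $\alpha$-ranks
and describe $\beta$ by successor pointers. Each cycle contains an edge of the $\beta$-path. Its pointer
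can be omitted if we mark its tail and describe the walk around the rest of the cycle in $O(1)$ bits.
So there are at most $2^{O(n)}n^{n-h'}=F_n/n^{\omega(1)}$ such layouts, and we discard them.

In the remaining layouts, every cycle of length at most $2ak$ meets a maximal disjoint family of such
cycles, which has $o(n)$ vertices. As degrees are bounded, only $o(n)$ vertices are within distance $ak$
of such a cycle. In particular, only $o(n)$ intervals have an identical copy, since these lie on cycles
of length two.

\emph{Crowded points.} Consider the remaining layouts in which exactly $y$ intervals start at points with
more than $a$ starts. Split each such point into two consecutive points. Put all its ends on the second,
and distribute its starts arbitrarily. This gives at least $2^{y-o(n)}$ different layouts with at most
$2y/a$ defects. Each of them determines the original layout: merge every point that lacks an end with its
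successor. By Lemma~\ref{lem:defects}, the number of original layouts is at most
\[
  F_n\,2^{-y+O((y/a)\log(an/y))+o(n)} .
\]
For a small absolute constant $c_1>0$ and large $a$, the exponent is at most $-y/2+o(n)$ whenever
$y\ge2^{-c_1a}n$. We discard these layouts, and argue symmetrically for ends. Now crowded points carry
$O(2^{-c_1a}n)$ endpoints, and there are $O(2^{-c_1a}n/a)$ of them. Any other point carries at most $2a$
endpoints. So $O(2^{-c_1a}n)$ vertices are not calm.

\emph{Branching.} A vertex is the target of at most $2a$ forward steps and at most $2a$ backward steps.
Hence at most $2(2a)^{k+1}\cdot O(2^{-c_1a}n)$ vertices lead to a vertex that is not calm within $k$ steps in
one direction. As $a=k^2$, this is at most $2^{-k-1}n$ for large $k$.

Take any other vertex $v$. A step follows between $1$ and $a$ edges of one of the two paths, monotonically.
So the $2^k$ sequences of forward steps trace distinct non-backtracking walks in $\Gamma$ of length at most
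$ak$. If two of them end at the same vertex, their union contains a cycle, which has length at most $2ak$
and is within distance $ak$ of $v$. This happens for $o(n)$ vertices $v$. Backward steps are symmetric.
\end{proof}

\subsection{Certificates from Degree Queries}

Suppose that a data structure answers \Adj\ and \Deg\ with a constant number $t$ of probes, and let
$r=Nw-\lg|\I_n|$. We may assume $r\le n$, so that $N=\Theta(n)$. Put $k=\lceil10\lg t\rceil+k_0$ for a large
constant $k_0$. Hidden constants below do not depend on $t$ or $k$, and $n$ is large in terms of both.

For each graph, fix a vertex numbering and a memory state that are valid for it, as well as a defect-free
layout. Different graphs have different states and different layouts. By Lemmas~\ref{lem:count}
and~\ref{lem:typical}, at least half of the graphs have layouts with the two properties of
Lemma~\ref{lem:typical}, and we keep only these. Write $u\prec v$ if $e(u)<s(v)$. Since there are no defects,
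the counts $L(v)$ and $R(v)$ in~\eqref{eq:degree} are strictly increasing functions of $e(v)$ and $s(v)$,
respectively.

\paragraph{Guards.}
The \emph{guards} of a graph are its narrow vertices and, for each point divisible by $\lceil\sqrt n\rceil$,
one vertex starting there and one ending there. Every interval contains the end point of some guard and the
start point of some guard. The numbers and the intervals of all guards can be written in $o(n)$ bits.

Let $G$ and $G'$ have the same guards with the same intervals; primes will always refer to $G'$. Suppose that
$u\prec v$ in $G$. Pick a guard $x$ that ends within $u$ and a guard $y$ that starts within $v$. Suppose that the
adjacency queries $(u,v)$, $(u,x)$ and $(v,y)$ have the same answers in $G'$, where pairs of equal vertices need
no query. Then
\[
  s'(u)\le e'(x)<s'(y)\le e'(v),
\]
and $u,v$ are not adjacent in $G'$, so $u\prec'v$. A relation $u\not\prec v$ means that $u=v$, that $u$ and $v$
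are adjacent, or that $v\prec u$. So the outcome of any comparison in $G$ is \emph{certified} by at most three
queries: if they have the same answers in $G'$, the comparison has the same outcome there.

\paragraph{Landmarks.}
Given a set of \emph{landmarks}, call a branching vertex \emph{anchored} if it reaches a landmark by $k$ forward
steps and also reaches one by $k$ backward steps. If each vertex is a landmark independently with probability
$k2^{-k}$, a branching vertex fails to be anchored with probability at most $2e^{-k}$. For each graph, we can
therefore fix $O(k2^{-k}n)$ landmarks such that all but $O(k2^{-k}n)$ vertices are anchored.

List the distinct end points of the landmarks in increasing order. For each two consecutive ones $x_1<x_2$, pick
a vertex $y$ starting at $x_2$. Certify $u\prec y$ for each landmark $u$ ending at $x_1$, and $u\not\prec y$ for
each landmark $u$ ending at $x_2$. Let $\Phi$ be the set of cells read by all these queries. Then
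$|\Phi|=O(tk2^{-k}n)\le N/2$.

The \emph{advice} of a graph consists of the guard data, the set of landmarks, the multiset of their $L$-values,
and the set $\Phi$. The last three are unordered, so the advice takes $O(tk^22^{-k}n)$ bits. Choose the most
frequent advice, and among the graphs with this advice choose the most frequent contents of $\Phi$. Let
$\mathcal G$ be the resulting family of graphs, and let $A$ be the set of their memory states, restricted to the
$N'=N-|\Phi|$ cells outside $\Phi$. Then
\begin{equation}\label{eq:dense}
  \lg|A|\;\ge\;N'w-r-O(tk^22^{-k}n).
\end{equation}

\begin{lemma}[Certifying positions]\label{lem:positions}
Let $v$ be anchored in $G\in\mathcal G$. There are $O(ak)$ queries such that every $G'\in\mathcal G$ giving the
same answers to them has $L'(v)=L(v)$ and $R'(v)=R(v)$.
\end{lemma}
\begin{proof}
Put $f(u)=L'(u)-L(u)$. The queries that define $\Phi$ for $G$ have the same answers in every $G'\in\mathcal G$.
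Hence, for landmarks $u_1,u_2$, the inequality $L(u_1)<L(u_2)$ implies $L'(u_1)<L'(u_2)$. The two multisets of
values are equal, so $f$ vanishes on all landmarks.

Next suppose that $e(u_2)=e(u_1)+1$. Exactly $L(u_2)-L(u_1)\ge1$ vertices $y$ start at $e(u_2)$, and each satisfies
$u_1\prec y$ and $u_2\not\prec y$. If we certify these comparisons, then $e'(u_1)<s'(y)\le e'(u_2)$ for all of them.
So $L'(u_2)-L'(u_1)\ge L(u_2)-L(u_1)$, that is, $f(u_1)\le f(u_2)$.

Suppose instead that $s(u_2)=s(u_1)+1$. The same argument with the vertices ending at $s(u_1)$ gives
$R'(u_1)-R(u_1)\le R'(u_2)-R(u_2)$. If we also query the degrees of $u_1$ and $u_2$, then by~\eqref{eq:degree} this
again says $f(u_1)\le f(u_2)$.

So $O(a)$ queries certify that $f$ does not decrease along a given forward step, or does not increase along a given
backward step. Applied to the $2k$ steps from $v$ to its two landmarks, they give $0\le f(v)\le0$. The degree of $v$
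then gives $R'(v)=R(v)$.
\end{proof}

\begin{lemma}[Certifying ranks]\label{lem:ranks}
In each $G\in\mathcal G$, all but $O(k^32^{-k}n)$ of the $2n$ values $\alpha(v),\beta(v)$ are certified within
$\mathcal G$ by $O(k^5)$ queries each.
\end{lemma}
\begin{proof}
Let $v$ be calm, and let $u_1,\dots,u_b$, with $b\le a$, be the vertices ending at $e(v)$. Pick $y_1$ starting at
$e(v)$ and $y_2$ starting at $e(v)+1$, and assume that all these vertices are anchored. Certify their $L$- and
$R$-values by Lemma~\ref{lem:positions}, and certify $u_i\not\prec y_1$ and $u_i\prec y_2$ for all $i$. This takes
$O(a^2k)$ queries.

In a graph $G'\in\mathcal G$ with the same answers, the sets $\{u:u\prec'y_1\}$ and $\{u:u\prec'y_2\}$ are prefixes of
the $\beta'$-order, of lengths $R(y_1)$ and $R(y_2)=R(y_1)+b$. So $u_1,\dots,u_b$ occupy the same $b$ ranks as in $G$.
Their relative order is that of the triples $(L(u_i),R(u_i),u_i)$, which are unchanged. Hence $\beta'(v)=\beta(v)$.

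For $\alpha(v)$, take the vertices starting at $s(v)$, with $y_1$ ending at $s(v)-1$ and $y_2$ ending at $s(v)$. The
same argument applies to the prefixes $\{u:y_1\not\prec'u\}$ and $\{u:y_2\not\prec'u\}$ of the $\alpha'$-order, whose
lengths are $L(y_1)$ and $L(y_2)$.

A vertex that is not anchored obstructs this argument only at the points within distance one of its endpoints, and
thus for $O(a)$ calm vertices. Vertices that are not calm are not anchored either. The number of exceptions is
therefore $O(a\cdot k2^{-k}n)$.
\end{proof}

Now combine $\alpha$ and $\beta$ into one permutation of $m=2n$ items, mapping $v$ to $\alpha(v)$ and $n+v$ to
$n+\beta(v)$. We apply Lemma~\ref{lem:core} to $A$ with $T=\Theta(tk^5)$. Each permutation arises from at most $4^n$
graphs, which gives (i) for large $n$. The cells outside $\Phi$ read by the queries of Lemma~\ref{lem:ranks} form
certificates. By the choice of $k$, the quantity $t^3k^{13}2^{-k}$ is as small as we like, uniformly in $t$, once
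$k_0$ is large. This gives (ii), and it also makes the error term in~\eqref{eq:dense} at most $cn/T^2$.
The lemma yields $\lg|A|\le N'w-2cn/T^2$, and so $r\ge cn/T^2$. We have proved:

\begin{theorem}[Degrees force linear redundancy]\label{thm:lower}
There is $c_0>0$ such that for every $t\ge1$ and all $n\ge n_0(t)$, any representation of the interval graphs on $n$
vertices that answers \Adj\ and \Deg\ with at most $t$ probes to cells of $\Theta(\log n)$ bits uses at least
\[
  \lg|\I_n|+\frac{c_0\,n}{t^2\lg^{10}(2t)}
\]
bits. This holds even if the representation chooses the numbering of the vertices.
\end{theorem}

\section{Conclusion}

Distances, adjacency, neighborhoods and shortest paths in interval graphs can all be computed in optimal time from an
encoding within $o(n)$ bits of the minimum. Adding constant-time degree queries raises the necessary and sufficient
redundancy to $\Theta(n)$. Both facts come from permutations: comparing two values in constant time needs only $o(n)$
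redundant bits, whereas determining one value needs $\Omega(n)$.

Several questions remain. The constant $\lg e$ in Theorem~\ref{thm:degree} comes from a crude estimate, and we do not
expect it to be tight. We also do not know whether the redundancy with \Deg\ can be brought below $\varepsilon n$ with a
query time depending only on $\varepsilon$. The $o(n)$ term in Theorem~\ref{thm:main} is only slightly sublinear, so the
result is an asymptotic one, and the true order of this term is open. Finally, it would be interesting to obtain
matching second-order bounds for circular-arc graphs.

\begin{thebibliography}{99}\small
\bibitem{ACJS} H.~Acan, S.~Chakraborty, S.~Jo, S.~R.~Satti. Succinct encodings for families of interval graphs.
  \emph{Algorithmica} 83(3):776--794, 2021.
\bibitem{AGMRS} Y.~Alekseev, M.~G\"o\"os, K.~Myasnikov, A.~Riazanov, D.~Sokolov. Sampling permutations with cell probes
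  is hard. arXiv:2512.02724, 2025.
\bibitem{BCDK} M.~Bousquet-M\'elou, A.~Claesson, M.~Dukes, S.~Kitaev. $(2+2)$-free posets, ascent sequences and pattern
  avoiding permutations. \emph{J. Combin. Theory Ser. A} 117(7):884--909, 2010.
\bibitem{BK} G.~Brightwell, M.~T.~Keller. Asymptotic enumeration of labelled interval orders. arXiv:1111.6766, 2011.
\bibitem{BJ} B.~Bukh, R.~A.~Jeffs. Enumeration of interval graphs and $d$-representable complexes. arXiv:2203.12063,
  2022. (The unlabeled case is in the final section.)
\bibitem{CW} J.~L.~Carter, M.~N.~Wegman. Universal classes of hash functions. \emph{J. Comput. Syst. Sci.} 18(2), 1979.
\bibitem{DPT} Y.~Dodis, M.~P\u{a}tra\c{s}cu, M.~Thorup. Changing base without losing space. \emph{STOC}, 2010.
\bibitem{FMMN} P.~Ferragina, G.~Manzini, V.~M\"akinen, G.~Navarro. Compressed representations of sequences and full-text
  indexes. \emph{ACM Trans. Algorithms} 3(2), 2007.
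\bibitem{FH} J.~Fischer, V.~Heun. Space-efficient preprocessing schemes for range minimum queries on static arrays.
  \emph{SIAM J. Comput.} 40(2), 2011.
\bibitem{Fishburn} P.~C.~Fishburn. \emph{Interval Orders and Interval Graphs}. Wiley, 1985.
\bibitem{GP} C.~Gavoille, C.~Paul. Optimal distance labeling for interval graphs and related graph families.
  \emph{SIAM J. Discrete Math.} 22(3):1239--1258, 2008.
\bibitem{Golynski} A.~Golynski. Cell probe lower bounds for succinct data structures. \emph{SODA}, 2009.
\bibitem{HT} T.~Hagerup, T.~Tholey. Efficient minimal perfect hashing in nearly minimal space. \emph{STACS}, 2001.
\bibitem{HMNWW} M.~He, J.~I.~Munro, Y.~Nekrich, S.~Wild, K.~Wu. Distance oracles for interval graphs via breadth-first
  rank/select in succinct trees. \emph{ISAAC}, 2020. arXiv:2005.07644.
\bibitem{HMW} M.~He, J.~I.~Munro, K.~Wu. Succinct data structures for bounded degree/chromatic number interval graphs.
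  \emph{DCC}, 2024.
\bibitem{HW} M.~He, K.~Wu. Closing the gap: minimum space optimal time distance labeling scheme for interval graphs.
  \emph{CPM}, 2024.
\bibitem{MRRR} J.~I.~Munro, R.~Raman, V.~Raman, S.~S.~Rao. Succinct representations of permutations and functions.
  \emph{Theoret. Comput. Sci.} 438, 2012.
\bibitem{Patrascu} M.~P\u{a}tra\c{s}cu. Succincter. \emph{FOCS}, 2008.
\bibitem{PV} M.~P\u{a}tra\c{s}cu, E.~Viola. Cell-probe lower bounds for succinct partial sums. \emph{SODA}, 2010.
\bibitem{Spencer} J.~Spencer. Minimal scrambling sets of simple orders. \emph{Acta Math. Acad. Sci. Hungar.} 22, 1971.
\bibitem{TWZ} K.~Tsakalidis, S.~Wild, V.~Zamaraev. Succinct permutation graphs. \emph{Algorithmica} 85, 2023.
\bibitem{Viola} E.~Viola. Sampling lower bounds: Boolean average-case and permutations. \emph{SIAM J. Comput.} 49(1), 2020.
\bibitem{Zagier} D.~Zagier. Vassiliev invariants and a strange identity related to the Dedekind eta-function.
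  \emph{Topology} 40(5), 2001.
\end{thebibliography}

\end{document}
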